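# The Sp(2n)-period on GL(2n+1): all Eisenstein series and the spectral expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Xi computed the $\mathrm{Sp}_{2n}$-period of cuspidal Eisenstein series on $\mathrm{GL}_{2n+1}$, first for maximal parabolic subgroups and then under a regularity hypothesis on the cuspidal datum. Over a number field, we compute the regularized period of the Eisenstein series induced from an arbitrary discrete automorphic representation. It is a sum of Euler products indexed by signed Young diagrams. We determine exactly when it vanishes identically, and we prove the complete spectral expansion of the period.

## 1. Introduction

Let $F$ be a number field with adele ring $\mathbb A$, let $n\ge1$, and put $G=\mathrm{GL}_{2n+1}$. Let $w_n$ be the antidiagonal permutation matrix. Embed the symplectic group $H=\mathrm{Sp}_{2n}$ of the form $\left(\begin{smallmatrix}0&w_n\\-w_n&0\end{smallmatrix}\right)$ in the upper left corner of $G$. We study
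$$\mathcal P(f)=\int_{H(F)\backslash H(\mathbb A)}f(h)\,dh .$$
Relative Langlands duality [BZSV] predicts that $\mathcal P$ is governed by $\check X=\mathrm{GL}_{2n+1}/(\mathrm{GL}_n\times\mathrm{GL}_{n+1})$.

A *discrete datum* is a discrete automorphic representation $\pi=\pi_1\boxtimes\dots\boxtimes\pi_t$ of a standard Levi subgroup $\prod\mathrm{GL}_{n_i}$, with central characters trivial on $\mathbb R_{>0}$. By [MW1], $\pi_i=\mathrm{Speh}(\tau_i,d_i)$, where $\tau_i$ is cuspidal on $\mathrm{GL}_{r_i}$ and $n_i=r_id_i$. Let $\mathcal A_\pi$ be the $K$-finite induced space, and put $\mathfrak a_\pi=\{\lambda\in\mathbb R^t:\sum n_i\lambda_i=0\}$.

The Eisenstein series $E(\varphi,\lambda)$, with $\varphi\in\mathcal A_\pi$ and $\lambda\in i\mathfrak a_\pi$, make up the whole $L^2$-spectrum. Zydor's regularized period [Z], denoted $\mathcal P^*(E(\varphi,\lambda))$ and recalled in §3, is meromorphic in $\lambda$.

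### Previous results

* Lu and Xi [LX1] treat $t\le2$ with all $d_i=1$. The period converges. It vanishes unless $\{n_1,n_2\}=\{n,n+1\}$, and then it is a Rankin–Selberg value.
* The strongest global result I know is their sequel [LX2]. It allows any $t$ and expresses the period as a sum over fixed points on $\check X$. It requires all $d_i=1$. It also requires $\pi_i\not\simeq\pi_j$ whenever $i\in I$, $j\notin I$ and $\sum_{l\in I}n_l=n$. This excludes all residual data, and also, for instance, the Borel Eisenstein series induced from trivial characters. That paper also treats analogous periods on $\mathrm{GL}_{2n+m}$, which we do not consider.

The local $p$-adic problem is studied in [Mu]. The pair $(\mathrm{GL}_{2n},\mathrm{Sp}_{2n})$ is treated in [JR, O, Y]. Complete spectral expansions are known for the Flicker–Rallis period [Ch] and the Rankin–Selberg period [Bo2].

### New results

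Attach to $\pi$ a diagram with $t$ rows, the $i$-th having $d_i$ boxes. Number the boxes $1,\dots,m$, row by row. If $a$ is the $j$-th box of row $i$, put
$$\sigma_a=\tau_i,\qquad r(a)=r_i,\qquad \nu_a=\tfrac{d_i+1}2-j .$$
Then $\sigma=\boxtimes\,\sigma_a$ is a cuspidal datum, and $\mathfrak a_\pi\subset\mathfrak a_\sigma$. Let $\rho(\mu)=\prod(\mu_a-\mu_{a+1}-1)$, the product being over adjacent boxes in the same row. By [MW1] there is a surjection $\mathrm{Res}:\mathcal A_\sigma\to\mathcal A_\pi$ such that
$$E(\mathrm{Res}\,\phi,\lambda)=\rho(\mu)E(\phi,\mu)\big|_{\mu=\nu+\lambda}.\tag{1.1}$$

A *signing* is a map $\eta$ from the boxes to $\{\pm1\}$ with $\sum\eta_ar(a)=1$. It is *alternating* if adjacent boxes in a row have opposite signs. Using completed $L$-functions, put $L_{ab}(s)=L(s+\mu_a-\mu_b,\sigma_a\times\sigma_b^\vee)$ and
$$\mathcal L_\eta(\mu)=\prod_{a<b}\begin{cases}L_{ab}(1)^{-1}&\text{if }\eta_a=\eta_b,\\ L_{ab}(0)&\text{if }(\eta_a,\eta_b)=(+,-),\\ L_{ba}(1)&\text{if }(\eta_a,\eta_b)=(-,+).\end{cases}$$
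Up to epsilon factors, this is $L(1,T_\eta\check X)/\prod_{a<b}L_{ab}(1)$. In §2.3 we define normalized local zeta integrals $Z^\natural_{\eta,v}$. They equal $1$ for unramified data.

**Theorem A.** *For every discrete datum $\pi$ and every $\phi=\otimes\phi_v\in\mathcal A_\sigma$, we have an identity of meromorphic functions of $\lambda$:*
$$\mathcal P^*\big(E(\mathrm{Res}\,\phi,\lambda)\big)=\sum_{\eta\ \mathrm{alternating}}(\rho\mathcal L_\eta)(\nu+\lambda)\prod_vZ^\natural_{\eta,v}(\phi_v,\nu+\lambda).$$

**Theorem B.** *The function $\mathcal P^*(E(\varphi,\lambda))$ is not identically zero in $(\varphi,\lambda)$ if and only if there are signs $\epsilon_i=\pm1$ with*
$$\sum_{i:\ d_i\ \mathrm{odd}}\epsilon_ir_i=1.\tag{1.2}$$

Let $f$ be a $K$-finite Schwartz function on $[G]=\mathbb R_{>0}G(F)\backslash G(\mathbb A)$. Put
$$\hat f_\pi(\lambda)=\sum_\varphi\langle f,E(\varphi,-\bar\lambda)\rangle\,\varphi,\qquad f_\pi(\lambda)=E(\hat f_\pi(\lambda),\lambda),$$
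where $\varphi$ runs over an orthonormal basis of $\mathcal A_\pi$ adapted to the $K$-types. Normalize $d\lambda$ so that Langlands's expansion reads $f=\sum_\pi\frac1{t!}\int_{i\mathfrak a_\pi}f_\pi(\lambda)\,d\lambda$.

**Theorem C.** *Each function $\mathcal P^*(f_\pi(\lambda))$ is holomorphic near $i\mathfrak a_\pi$, and*
$$\mathcal P(f)=\sum_{\pi\ \mathrm{satisfying}\ (1.2)}\frac1{t!}\int_{i\mathfrak a_\pi}\mathcal P^*(f_\pi(\lambda))\,d\lambda .$$
*The sum of integrals converges absolutely.*

The periods in Theorem A can have poles on $i\mathfrak a_\pi$. Theorem C shows that these contribute neither principal values nor extra terms.

**Corollary D.** *Suppose that no two disjoint nonempty sets of rows have the same total size $\sum n_i$. This is automatic for $t\le2$. Then for $\lambda\in i\mathfrak a_\pi$ the integral $\mathcal P(E(\varphi,\lambda))$ converges absolutely and equals $\mathcal P^*(E(\varphi,\lambda))$. Moreover:*

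* *For $t=1$, it is nonzero on $\pi$ exactly when $\pi$ is a character.*
* *For $t=2$, it is not identically zero exactly when either both $d_i$ are odd and $|r_1-r_2|=1$, or one $d_i$ is even and the other factor is a character.*

Taking $d_i=1$ gives the number field case of the theorem of [LX1]. For a residual example, take $F=\mathbb Q$, $n=1$, $\pi=1_{\mathrm{GL}_1}\boxtimes1_{\mathrm{GL}_2}$ and spherical data. There are two alternating signings. The period is a constant times $1+\xi(s-2)/\xi(s)$, where $\xi$ is the completed zeta function and $s=\lambda_1-\lambda_2+\frac32$.

**Sources of the method.** The unfolding in §5 follows [JR, LX1, LX2]. Testing against pseudo-Eisenstein series comes from [JLR, IY], and the Phragmén–Lindelöf argument from [BPCZ, §7]. Reaching residual data by residues follows [O, Bo1]. Zeros of Eisenstein series also cancel poles of periods in [Bo2]. The main new ingredients are Proposition 3.1, the Hecke operator in Lemma 5.1, and Proposition 7.1.

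## 2. Notation and known results

Let $K$ be the standard maximal compact subgroup and $N$ the upper unipotent subgroup of $G$. For a subgroup $S$, write $S'=S\cap H$. Weyl elements are permutation matrices, and unipotent adelic quotients have volume one. Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$. For $g\in\mathrm{GL}_k$ put $g^*=w_k{}^tg^{-1}w_k$. "General" means outside a countable union of proper analytic subsets.

Let $\mathcal T_D$ be the Fréchet space of smooth automorphic functions of a fixed level whose right derivatives are all $O(\|g\|^D)$. We use the same notation on $N_Q(\mathbb A)M_Q(F)\backslash G(\mathbb A)$ for a parabolic subgroup $Q=M_QN_Q$. Holomorphic families take values, locally, in some $\mathcal T_D$.

The modulus $\delta_Q$ is bounded by a power of the height on $[G]$. Hence a Schwartz function $f$, and each of its derivatives, satisfies
$$|f(qk)|\ll_C\delta_Q(q)^{-C}\qquad(q\in Q(\mathbb A),\ k\in K,\ C\ge0).\tag{2.1}$$

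### 2.1 Eisenstein series

For $1\le k\le n$ put $\varpi_k(x)=\mathrm{diag}(x1_k,1_{2n-2k},x^{-1}1_k,1)$. For $J\subset\{1,\dots,n\}$, let $P_J=M_JN_J$ be the parabolic subgroup of $G$ defined by the cocharacter $\prod_{j\in J}\varpi_j$. Thus $P_k=P_{\{k\}}$ is conjugate to the standard parabolic of type $(k,2n+1-2k,k)$. Embed $\mathbb R_{>0}$ in $\mathbb A^\times$ so that $|x|=x$.

**(E1) Constant terms** [MW1, MW2, BL]. The constant term $E(\varphi,\lambda)_{P_k}$ is a finite sum of Eisenstein series on $M_k$. The terms are indexed by integers $\alpha_i,\beta_i\ge0$ with
$$\alpha_i+\beta_i\le d_i,\qquad \sum r_i\alpha_i=\sum r_i\beta_i=k.$$
The last $\alpha_i$ boxes of row $i$ go to the first $\mathrm{GL}_k$, and its first $\beta_i$ boxes go to the last $\mathrm{GL}_k$. After division by $\delta_{P_k}^{1/2}$, left translation by $\varpi_k(e^y)$ multiplies this term by $\exp(y\,e(\lambda))$, where
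$$e(\lambda)=\sum_ir_i\Big((\alpha_i-\beta_i)\lambda_i-\tfrac12\alpha_i(d_i-\alpha_i)-\tfrac12\beta_i(d_i-\beta_i)\Big).$$
Let $\mathcal E_k$ be the set of these affine functions, called *exponents*. They are of two kinds.

* *Principal exponents*, for which all $\alpha_i,\beta_i\in\{0,d_i\}$. These are the nonzero linear forms
$$\ell_{A,B}(\lambda)=\sum_{i\in A}n_i\lambda_i-\sum_{i\in B}n_i\lambda_i,$$
where $A,B$ are disjoint sets of rows, each of total size $k$.
* The others, which satisfy $e(0)\le-\frac12$.

Let $E^{A,B}(\varphi,\lambda)$ be the term with exponent $\ell_{A,B}$. After conjugating $P_k$ to a standard parabolic, it is $E^{P_k}(M(w,\lambda)\varphi,w\lambda)$. Here $w$ is the shuffle moving $A$ to the front and $B$ to the end. By Langlands, $E$ and $E^{A,B}$ are holomorphic near $i\mathfrak a_\pi$.

**(E2) Poles for cuspidal data** [JS, MW1, Sh]. Each $\sigma_{a,v}$ is generic, with exponents in $(-\frac12,\frac12)$. Thus $L_v(s,\sigma_a\times\sigma_b^\vee)$ is holomorphic for $\mathrm{Re}\,s\ge1$. Also $M_v(w,\mu)$ is holomorphic and nonzero wherever $\mathrm{Re}(\mu_a-\mu_b)\ge1$ for all pairs $a<b$ inverted by $w$. Outside a finite set $S$ of places, $M(w,\mu)$ contributes $\prod L^S_{ab}(0)/L^S_{ab}(1)$ over those pairs.

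The function $L(s,\sigma_a\times\sigma_b^\vee)$ is entire, except for simple poles at $0$ and $1$ when $\sigma_a\simeq\sigma_b$. Consider a point where all $\mathrm{Re}(\mu_a-\mu_{a+1})\ge1$. Near it, $E(\phi,\mu)$ has at most simple poles, along the hyperplanes $\mu_a-\mu_{a+1}=1$. The same holds for $M(w,\mu)$, where only the pairs $(a,a+1)$ inverted by $w$ occur.

**(E3) Bounds** [Ch, Theorem 3.9.2.1]. Let $\Lambda_\pi\ge0$ be the archimedean size of $\pi$, defined there through Casimir eigenvalues. Put $\mathfrak n=1+\Lambda_\pi+\|\mathrm{Im}\,\lambda\|$. There is $l>0$ with the following property. For every level and every $q$, there are $c,D>0$ such that on
$$\mathcal R_\pi(c)=\{\lambda:\|\mathrm{Re}\,\lambda\|<c\,\mathfrak n^{-l}\}$$
the Eisenstein series of that level are holomorphic and satisfy
$$\sum_\varphi|E(g,I(\alpha,\lambda)\varphi,\lambda)|^2\ll_\alpha\|g\|^D\mathfrak n^{-q}.$$
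This holds uniformly in $\pi$, for every test function $\alpha$ of that level. Moreover, for large $q$, the sum $\sum_\pi(1+\Lambda_\pi)^{-q}$ over data containing given $K$-types converges [Mü].

### 2.2 Rankin–Selberg integrals

We use the following facts about
$$\Psi(W,s)=\int W(g^*,\mathrm{diag}(g,1))|\det g|^{s-1/2}dg .$$
Here $W$ is a Whittaker function on $\mathrm{GL}_k\times\mathrm{GL}_{k+1}$, and $g$ runs over $\mathrm{GL}_k$ modulo its upper unipotent subgroup.

**(R1) Local theory** [JPSS, J]. Let $\Pi_-$ and $\Pi_+$ be induced from twists of unitary generic representations. Then $\Psi(W,s)/L(s,\Pi_-^\vee\times\Pi_+)$ is continuous in the vector, and holomorphic in $s$ and in the twists. If both $\Pi_\pm$ are standard modules, it is a nonzero form for every $s$. The integral converges absolutely at $s=1$ if the twists in $\Pi_-^\vee$ and $\Pi_+$ have nonnegative real parts. For irreducible $\Pi_\pm$, the space of continuous forms with this equivariance has dimension at most one [AGRS, SZ].

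**(R2) Global theory** [JPSS, J], [BPCZ, §7]. For the Whittaker coefficient of $\Phi\in\mathcal T_D$, the integral converges absolutely when $\mathrm{Re}\,s$ is large in terms of $D$. On each such vertical line it is bounded by a continuous seminorm of $\Phi$.

For a cuspidal Eisenstein series, it is $L(s,\Pi_-^\vee\times\Pi_+)$ times an entire function, and it has finite order in vertical strips. It satisfies the functional equation relating $(\Phi,s)$ to $(\Phi({}^t\,\cdot^{-1}),1-s)$.

### 2.3 The local factors

Let $Q$ be the standard parabolic of type $(n,n+1)$. For a signing $\eta$, let $w_\eta$ be the shuffle moving the minus boxes to the front. Let $\Pi_\pm$ be induced from the $\sigma_a|\cdot|^{\mu_a}$ with $\eta_a=\pm$. Then $M_v(w_\eta,\mu)\phi_v$ lies in $\mathrm{Ind}_Q^G(\Pi_{-,v}\otimes\Pi_{+,v})$.

Factor the Haar measures and the Whittaker coefficients of the $\sigma_a$, with the usual normalizations almost everywhere. Let $\omega$ denote the resulting Jacquet functional on an induced representation. Define
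$$Z^\natural_{\eta,v}(\phi_v,\mu)=\mathcal L_{\eta,v}(\mu)^{-1}\int_{N'(F_v)\backslash H(F_v)}\omega\big((M_v(w_\eta,\mu)\phi_v)(h)\big)\,dh .$$

On $\mathrm{diag}(g^*,g,1)$ we have $\delta_Q^{1/2}\delta_{Q'}^{-1}=|\det g|^{1/2}$. So the integral is a $K'_v$-average of integrals $\Psi(\cdot,1)$, and (R1) gives its meromorphic continuation.

For unramified data the integral equals $\mathcal L_{\eta,v}$. Indeed, the intertwining operator gives $L_{ab,v}(0)/L_{ab,v}(1)$ for each inverted pair. The Jacquet integral gives $L_{ab,v}(1)^{-1}$ for each $a<b$ of equal sign. Finally, $\Psi$ gives $L_{ba,v}(1)$ for each minus box $a$ and plus box $b$.

By (E2) and (R1), $Z^\natural_{\eta,v}$ is holomorphic wherever all $\mathrm{Re}(\mu_a-\mu_{a+1})\ge1$.

## 3. The regularized period

The groups $P'_J$ are the standard parabolic subgroups of $H$, and the roots of $G$ restrict to multiples of roots of $H$. Moreover
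$$\delta_{P_J}^{1/2}=\delta_{P'_J}\quad\text{on }M'_J.$$
For $J=\{k\}$, both sides equal $|\det|^{2n+1-k}$.

Fix a sufficiently positive truncation parameter $T$ for $H$. In Arthur's notation, Zydor's truncation along $P_J$ is
$$\Lambda_J\Phi(h)=\sum_{I\supset J}(-1)^{|I\setminus J|}\sum_{\gamma\in P'_I(F)\backslash P'_J(F)}\widehat\tau_{P'_I}^{P'_J}(H_0(\gamma h)-T)\,\Phi_{P_I}(\gamma h).$$
It depends only on $\Phi_{P_J}$. By [Z, Theorem 3.9] for $M'_J\subset M_J$, it is rapidly decreasing on $[M'_J]^1K'$, with bounds given by continuous seminorms on $\mathcal T_D$.

For $x\in\mathbb R^J$ put $a_x=e^{T_J}\prod_{j\in J}\varpi_j(e^{x_j})$, where $T_J$ is the projection of $T$ to $\mathfrak a_{P'_J}$. With measures normalized by the Iwasawa decomposition, set
$$b_J(\Phi)(x)=\delta_{P'_J}(a_x)^{-1}\int_{K'}\int_{[M'_J]^1}\Lambda_J\Phi(a_xmk)\,dm\,dk .$$
The map $b_J:\mathcal T_D\to C^\infty(\mathbb R^J)$ is continuous. Langlands's combinatorial lemma gives
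$$\Phi(h)=\sum_J\sum_{\gamma\in P'_J(F)\backslash H(F)}\tau_{P'_J}(H_0(\gamma h)-T)\,\Lambda_J\Phi(\gamma h).\tag{3.1}$$
If $f$ is Schwartz, then $b_J(f)$ and its derivatives decay rapidly on every translate of $\mathbb R_+^J$, by (2.1). Therefore
$$\mathcal P(f)=\sum_J\int_{\mathbb R_+^J}b_J(f)(x)\,dx.\tag{3.2}$$

Let $g$ be an exponential polynomial with nonzero exponents. Let $\int^\#g$ be the value at $s=0$ of the continuation of $\int_0^\infty g(y)e^{-sy}dy$. If $q(\partial)g=0$ and $q(X)=q(0)-Xq^\flat(X)$, then
$$q(0)g=\partial\,q^\flat(\partial)g,\qquad q(0)\int^\#g=-(q^\flat(\partial)g)(0).\tag{3.3}$$

By (E1), $b_J(E(\varphi,\lambda))$ is killed by $q_j(\lambda,\partial_j)$ for each $j\in J$, where
$$q_j(\lambda,X)=\prod_{e\in\mathcal E_j}(X-e(\lambda)).$$
No exponent vanishes identically. Replacing $\int$ by $\int^\#$ in (3.2) therefore defines a meromorphic function $\mathcal P^*(E(\varphi,\lambda))$. This is the regularized period of [Z]. If all exponents have negative real part, (3.1) shows that the ordinary period converges absolutely and equals it.

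We integrate one variable at a time. For $0\le k\le n$ and $J\subset\{k+1,\dots,n\}$, put
$$\mathcal P_{k,J}(\Phi)=\sum_{I\subset\{1,\dots,k\}}\int^\#_{\mathbb R_+^I}b_{I\cup J}(\Phi)\ \in C^\infty(\mathbb R^J).$$
For Schwartz functions we use ordinary integrals. Thus $\mathcal P_{0,J}=b_J$, and $\mathcal P_{n,\emptyset}$ is $\mathcal P$ or $\mathcal P^*$. We have
$$\mathcal P_{k,J}=\mathcal P_{k-1,J}+\mathcal C_{k,J},\qquad\mathcal C_{k,J}(\Phi)=\int^\#\mathcal P_{k-1,J\cup\{k\}}(\Phi)(y,\cdot)\,dy.\tag{3.4}$$
The form $\mathcal C_{k,J}$ depends only on $\Phi_{P_k}$. For $\Phi=E^{A,B}(\varphi,\lambda)$ with $A,B$ of size $k$,
$$\mathcal P_{k-1,J\cup\{k\}}(\Phi)(y,\cdot)=-\ell_{A,B}(\lambda)\,e^{y\ell_{A,B}(\lambda)}\,\mathcal C_{k,J}(\Phi).\tag{3.5}$$

The same construction applies to $\mathrm{GL}_j$ embedded in $\mathrm{GL}_j\times\mathrm{GL}_j$ by $g\mapsto(g,g^*)$. It gives the *regularized diagonal period* over $[\mathrm{GL}_j]^1$. This is defined on automorphic forms whose exponents along the fundamental coweights are nonzero. By the main theorem of [Z] it is invariant under $\mathrm{SL}_j(\mathbb A)$. On products of square-integrable automorphic forms it is the ordinary integral.

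Put
$$\Delta_\pi(\lambda)=\prod_{i<i',\ \pi_i\simeq\pi_{i'}}(\lambda_i-\lambda_{i'}).$$

**Proposition 3.1.** *Let $\Omega\subset\mathfrak a_{\pi,\mathbb C}$ be an open set on which no non-principal exponent has a zero. Let $\varphi(\lambda)$ be holomorphic on $\Omega$, with values in a finite-dimensional subspace of $\mathcal A_\pi$. Let $A,B$ have size $k$, and suppose that $\Phi_\lambda=E^{A,B}(\varphi(\lambda),\lambda)$ is holomorphic on $\Omega$. Then $\Delta_\pi(\lambda)\,\mathcal C_{k,J}(\Phi_\lambda)$ is holomorphic on $\Omega$.*

*Proof.* For $j\le k$, the principal exponents of $\Phi_\lambda$ along $\varpi_j$ are the $\ell_{A_1,B_1}$ with $A_1\subset A$ and $B_1\subset B$ of size $j$. Since $A\cap B=\emptyset$, these forms are pairwise non-proportional, even as $j$ varies. By (3.3), $\mathcal C_{k,J}(\Phi_\lambda)$ has at most simple poles, along their zero sets.

Fix such a form $\ell=\ell_{A_1,B_1}$, of size $j$. Assume that $(A_1,B_1)$ is not a pair of single rows with isomorphic representations. It suffices to show that the residue vanishes at a general point $\lambda^0$ of $\ell=0$.

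No other exponent of $\Phi_\lambda$ along $\varpi_1,\dots,\varpi_k$ vanishes at $\lambda^0$. Hence the $\ell$-eigencomponent $\Phi^1_\lambda$ of the constant term of $\Phi_\lambda$ along $P_{\{j,k\}}$ is holomorphic near $\lambda^0$. Only this component contributes to the pole, and it does so through the integration in $x_j$.

Group the subsets $I\supset\{j,k\}$ according to $I\cap\{j,\dots,k\}$. The residue becomes a sum of regularized integrals, in the variables of index greater than $j$, of the functions
$$-\mathcal P_{j-1,J_1}(\Phi^1_{\lambda^0}),\qquad J_1=(I\cap\{j,\dots,k\})\cup J.\tag{3.6}$$

We have $M'_j=\mathrm{GL}_j\times\mathrm{Sp}_{2n-2j}$. When $j\in I$, the operator $\Lambda_{I\cup J}$ is the product of a truncation on the two outer factors of $M_j$ and a truncation on its middle factor. Since $\ell(\lambda^0)=0$, the central $\mathbb R_{>0}$ of $\mathrm{GL}_j$ acts trivially on $\delta_{P_j}^{-1/2}\Phi^1_{\lambda^0}$. Consequently the sum over subsets of $\{1,\dots,j-1\}$ in (3.6) computes the regularized diagonal period in the outer variables. The remaining operations act on the other variables. So it suffices to show that this diagonal period is zero.

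*Case 1: $A_1=\{i\}$ and $B_1=\{i'\}$.* The diagonal period is the Petersson pairing of $\pi_i$ with $\pi_{i'}^\vee$. It is zero because $\pi_i\not\simeq\pi_{i'}$.

*Case 2: $A_1$ or $B_1$ has at least two rows.* In the outer variables, $\Phi^1_{\lambda^0}$ is a sum of products of Eisenstein series. These are induced from the $\pi_i|\cdot|^{\lambda^0_i}$ with $i\in A_1$ and with $i\in B_1$, respectively. The equation $\ell=0$ places no condition on the differences of the $\lambda_i$ within $A_1$ or within $B_1$. So at an unramified place $v$, for general $\lambda^0$, the two induced representations are irreducible and are not twists of each other. They therefore admit no nonzero pairing invariant under $\{(g,g^*):g\in\mathrm{SL}_j(F_v)\}$. ∎

## 4. The spectral expansion

The next lemma is due to Keys and Shahidi [KS] for cuspidal factors. The case of two Speh factors is in [GS]. We include a short proof.

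**Lemma 4.1.** *If $i\ne i'$ and $\pi_i\simeq\pi_{i'}$, then $E(\varphi,\lambda)=0$ for all $\lambda\in i\mathfrak a_\pi$ with $\lambda_i=\lambda_{i'}$.*

*Proof.* By the functional equations we may assume that the two rows are adjacent. Write $\pi_i=\mathrm{Speh}(\tau,d)$. It suffices to show that the exchange operator $M(w,z)$ on $\pi_i|\cdot|^z\times\pi_i|\cdot|^{-z}$ equals $-1$ at $z=0$. It is a scalar there, since unitary induction is irreducible [Be, Ba]. For $d=1$ the scalar is $-1$ by [KS, Proposition 6.3].

Order the boxes of the two rows as $1,1',\dots,d,d'$, with parameter
$$(\nu_1+z,\nu_1-z,\dots,\nu_d+z,\nu_d-z).$$
Let $u$ rearrange them as $d,\dots,1,d',\dots,1'$. Let $\Theta(z)$ be the multiple residue of $M(u,\cdot)$ along the $2(d-1)$ hyperplanes attached to adjacent boxes in a row. Its image lies in $\pi_i|\cdot|^z\times\pi_i|\cdot|^{-z}$, realized through the cuspidal constant term.

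The pairs from different rows inverted by $u$ are the $(j',k)$ with $j<k$. Their parameter difference is $k-j-2z$. By (E2),
$$\Theta(z)=z^{1-d}(\Theta_0+O(z)),\qquad\Theta_0\ne0 .$$
Let $s$ be the product of the $d$ transpositions $(j,j')$. Then $wu=us$, so $M(w,z)\Theta(z)=\Theta(-z)M(s,z)$. The cuspidal case gives $M(s,0)=(-1)^d$. Hence
$$M(w,0)\Theta_0=(-1)^{d-1}(-1)^d\Theta_0=-\Theta_0 .\qquad∎$$

Fix a $K$-finite Schwartz function $f$. By Lemma 4.1, $\hat f_\pi/\Delta_\pi$ is holomorphic near $i\mathfrak a_\pi$.

Consider families $(g_\pi)$ of functions with values in a Fréchet space, indexed by the data containing a $K$-type of $f$. Call such a family *good* if for every $q$ there is $c>0$ such that the $g_\pi$ are holomorphic on $\mathcal R_\pi(c)$ and the values $\mathfrak n^qg_\pi(\lambda)$ form a bounded set. A good family is absolutely integrable for $\sum_\pi\frac1{t!}\int_{i\mathfrak a_\pi}d\lambda$, which we abbreviate to $\int_{\rm spec}$.

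**Lemma 4.2.** *Let $(g_\pi)$ be good. Let $\ell_\pi$ be nonzero real linear forms taken from a finite set. If each $g_\pi/\ell_\pi$ is holomorphic near $i\mathfrak a_\pi$, then $(g_\pi/\ell_\pi)$ is good.*

*Proof.* The set $\{\ell_\pi=0\}\cap\mathcal R_\pi(c)$ is connected and meets $i\mathfrak a_\pi$, so $g_\pi$ vanishes on it. Decrease $c$, and apply the maximum principle on discs of radius $\asymp\mathfrak n^{-l}$ transverse to the hyperplane. This loses only a factor $O(\mathfrak n^l)$. ∎

**Proposition 4.3.** *For all $k$ and $J$, the family $\mathcal P_{k,J}(f_\pi(\lambda))$ is good, and*
$$\mathcal P_{k,J}(f)=\int_{\rm spec}\mathcal P_{k,J}(f_\pi(\lambda)).$$

*Proof.* We argue by induction on $k$.

By Dixmier–Malliavin, $f$ is a finite sum of convolutions $\alpha\cdot\alpha_1\cdot f_1$, with $f_1$ Schwartz and $\alpha,\alpha_1$ test functions. Each contributes to $f_\pi(\lambda)$ the sum
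$$\sum_\varphi\big\langle f_1,E(I(\alpha_1^*,-\bar\lambda)\varphi,-\bar\lambda)\big\rangle\,E(I(\alpha,\lambda)\varphi,\lambda),$$
where $\alpha_1^*$ is the adjoint of $\alpha_1$. Apply Cauchy–Schwarz and (E3), also to the derivatives of $\alpha$. For each $q$, we find that $\mathfrak n^qf_\pi(\lambda)$ is bounded in some $\mathcal T_D$ on some $\mathcal R_\pi(c)$. Continuity of $b_J$ gives the case $k=0$.

Assume the statement for $k-1$. By (3.4) it suffices to treat $\mathcal C_{k,J}$. Put
$$g(\lambda,y)=\mathcal P_{k-1,J\cup\{k\}}(f_\pi(\lambda))(y,\cdot),\qquad\gamma_{A,B}(\lambda)=\mathcal C_{k,J}\big(E^{A,B}(\hat f_\pi(\lambda),\lambda)\big).$$
By (E1) and (3.5),
$$g(\lambda,y)=-\sum_{A,B}\ell_{A,B}(\lambda)\gamma_{A,B}(\lambda)e^{y\ell_{A,B}(\lambda)}+g^-(\lambda,y).$$
Here $g^-$ is killed by the product of the $\partial_y-e(\lambda)$ over the non-principal $e\in\mathcal E_k$.

Proposition 3.1, applied to $\hat f_\pi/\Delta_\pi$, shows that $\gamma_{A,B}$ is holomorphic near $i\mathfrak a_\pi$. With $\ell=\ell_{A,B}$ and $e$ running over $\mathcal E_k\setminus\{\ell\}$, we have
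$$-\ell\prod_e(\ell-e)\cdot\gamma_{A,B}=\prod_e(\partial_y-e)\,g\,\Big|_{y=0}.$$
The right side is good by induction. For non-principal $e$ and small $c$, we have $|\ell-e|\ge\frac14$ on $\mathcal R_\pi(c)$. The other factors are real linear forms from a finite set. Lemma 4.2 shows that $\gamma_{A,B}$ is good.

It follows that $g^-$ has good initial data at $y=0$. The roots of its differential equation have real part at most $-\frac14$. Solving the first-order factors one at a time shows that $e^{y/8}g^-(\lambda,y)$ is good, uniformly for $y\ge0$. Hence
$$\mathcal C_{k,J}(f_\pi(\lambda))=\sum_{A,B}\gamma_{A,B}(\lambda)+\int_0^\infty g^-(\lambda,y)\,dy$$
is good. Moreover,
$$\int_0^Yg(\lambda,y)\,dy=\mathcal C_{k,J}(f_\pi(\lambda))-\sum_{A,B}\gamma_{A,B}(\lambda)e^{Y\ell_{A,B}(\lambda)}-\int_Y^\infty g^-(\lambda,y)\,dy .$$

Apply $\int_{\rm spec}$ and let $Y\to\infty$. By induction, the left side tends to $\mathcal C_{k,J}(f)$. The middle sum tends to zero by Riemann–Lebesgue and dominated convergence. The last term is $O(e^{-Y/8})$. ∎

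The case $k=n$ is Theorem C, with the sum taken over all $\pi$. Theorem A will show that data not satisfying (1.2) contribute zero.

## 5. Theorem A for cuspidal data

For $0\le k\le n$ and $r=n-k$, we use the following groups.

* $H_r=\mathrm{Sp}_{2r}\subset H$ acts on the coordinates $k+1,\dots,2n-k$.
* $Q_k$ is the standard parabolic of type $(k,2r,k+1)$.
* $V_k$ is the unipotent radical of the standard parabolic of type $(1^k,2r,1^{k+1})$.
* $U_k=V_{k-1}V'_k$ for $k\ge1$, and $U_0=1$.
* $S_r=H_{r-1}\ltimes(H_r\cap V_{k+1})$, for $r\ge1$, is the stabilizer in $H_r$ of its first basis vector.

Define a character of $N(\mathbb A)$ by
$$\psi_k(u)=\psi\Big(\sum_{i<k}u_{i,i+1}+\sum_{i>2n-k}u_{i,i+1}\Big).$$
It is trivial on $N'$, because $u_{i,i+1}=-u_{2n-i,2n-i+1}$ there for $i<n$.

The group $U_k$ is normal in $V_k$, and $V_k/U_k$ is the standard representation of $H_r$. This is clear for $k=0$. For $k\ge1$, the quotient $V_k/V_{k-1}$ is a Heisenberg group of dimension $4r+1$. The image of $V'_k$ in it contains the centre and is, modulo the centre, a graph between two copies of the standard representation. In particular $U_n=N$. For $r\ge1$ we obtain:

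> (∗) The characters of $V_k$ extending $\psi_k|_{U_k}$ form two $H_r$-orbits. One is the fixed point $\psi_k$. The other is the orbit of $\psi_{k+1}$, with stabilizer $S_r$.

This holds both for automorphic characters and locally. Put $W_f(g)=\int_{[N]}f(ug)\psi_n^{-1}(u)\,du$ and
$$Z(f,s)=\int_{N'(\mathbb A)\backslash H(\mathbb A)}W_f(h)|\det g|^s\,dh,\qquad h\in N'_Q(\mathbb A)\,\mathrm{diag}(g^*,g,1)\,K'.$$
This is a $K'$-average of integrals $\Psi(\cdot,1+s)$ of $\delta_Q^{-1/2}f_Q$. For Schwartz $f$, (2.1) and (R2) show that it converges absolutely for all $s$. It is therefore entire.

Let $v$ be an odd finite place. Let $z$ be the element of the spherical Hecke algebra of $G(F_v)$ with Satake transform
$$\prod_{i\ne j}(1-q_vX_i/X_j).$$

**Lemma 5.1.** *If $f_0$ is Schwartz and $K_v$-invariant, then $f=z\cdot f_0$ satisfies $\mathcal P(f)=Z(f,0)$.*

*Proof.* By [HS], the spherical Hecke algebra of $\mathrm{GL}_{2r}(F_v)$ acts on functions on $\mathrm{Sp}_{2r}(F_v)\backslash\mathrm{GL}_{2r}(F_v)/\mathrm{GL}_{2r}(\mathcal O_v)$ through the specialization
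$$X=(q_v^{1/2}Y_1,q_v^{-1/2}Y_1,\dots,q_v^{1/2}Y_r,q_v^{-1/2}Y_r).$$
For $r\ge1$, the image of $z$ in the Hecke algebra of $M_{Q_k}$ is divisible by the analogous element for $\mathrm{GL}_{2r}$. That element specializes to zero. Hence
$$\int_{[H_r]}f_{Q_k}(hg)\,dh=0\qquad(k<n,\ g\in G(\mathbb A)).\tag{5.1}$$

Put
$$I_k(g)=\int_{[H_r]}\int_{[U_k]}f(uhg)\psi_k^{-1}(u)\,du\,dh.$$
Then $I_0(1)=\mathcal P(f)$ and $I_n=W_f$. For $k<n$, expand the inner integral in a Fourier series along $V_k/U_k$.

For $h$ in a Siegel set of $H_r$, the sum of the absolute values of the coefficients is bounded by finitely many left derivatives along $V_k$. These are right derivatives with coefficients of polynomial growth in $h$. By (2.1) they decay rapidly in $h$, so we may integrate term by term.

The character $\psi_k$ is trivial on $N_{Q_k}$, so its term vanishes by (5.1). By (∗), the remaining terms unfold to
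$$I_k(g)=\int_{S_r(\mathbb A)\backslash H_r(\mathbb A)}I_{k+1}(hg)\,dh .$$
Iterating gives the absolutely convergent integral $Z(f,0)$. ∎

Now let $\sigma$ be any cuspidal datum and $\phi=\otimes\phi_v\in\mathcal A_\sigma$. Fix a very dominant real $\mu^0$. For a Paley–Wiener function $\beta$, put
$$f_\beta=\int_{\mathrm{Re}\,\mu=\mu^0}\beta(\mu)E(\phi,\mu)\,d\mu .$$
This is a pseudo-Eisenstein series, hence Schwartz. On the contour, $E(\phi,\mu)$ and each summand of its constant terms converge absolutely. They are bounded in some $\mathcal T_D$ by polynomials in $\mu$. All integrals in $\mu$ below are over this contour.

**Step 1.** Put $p(\mu)=\prod_{j=1}^nq_j(\mu,0)$. We claim that
$$\mathcal P(f_{p\beta})=\int p\beta\;\mathcal P^*(E(\phi,\mu))\,d\mu.\tag{5.2}$$
By (3.3), $b_J(f_{p\beta})=\big(\prod_{j\in J}\partial_j\big)\Gamma_J$, where
$$\Gamma_J=\int\beta(\mu)\prod_{j\notin J}q_j(\mu,0)\prod_{j\in J}q_j^\flat(\mu,\partial_j)\;b_J(E(\phi,\mu))\,d\mu .$$
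This is a finite sum of derivatives of functions $b_J(f_{\beta_1})$, with $\beta_1$ a polynomial multiple of $\beta$. So it decays rapidly on $\mathbb R_+^J$. Hence the integral of $b_J(f_{p\beta})$ over $\mathbb R_+^J$ is $(-1)^{|J|}\Gamma_J(0)$. Now (3.2) and (3.3) give (5.2). They also show that $p\,\mathcal P^*(E(\phi,\mu))$ has polynomial growth on the contour.

**Step 2.** We have $E(\phi,\mu)_Q=\sum_\eta E^Q(M(w_\eta,\mu)\phi,w_\eta\mu)$, summed over all signings. Let $Z_\eta(\mu,s)$ be the integral $Z(\cdot,s)$ of the $\eta$-term, continued meromorphically. Its Euler product gives
$$Z_\eta(\mu,0)=\mathcal L_\eta(\mu)\prod_vZ^\natural_{\eta,v}(\phi_v,\mu).$$
Put
$$\kappa(\mu,s)=\prod_{a\ne b}(s+\mu_a-\mu_b)(1+s+\mu_a-\mu_b)=\sum_j\kappa_j(\mu)s^j .$$

By (R2), $\kappa Z_\eta$ is entire in $s$ and of finite order in vertical strips. For large $C$ it is polynomially bounded in $(\mu,s)$ on $\mathrm{Re}\,s=C$. By the functional equation, the same holds on $\mathrm{Re}\,s=-C$. Phragmén–Lindelöf, applied to $e^{s^2}\kappa Z_\eta$, bounds it polynomially in $\mu$, locally uniformly in $s$.

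For large $\mathrm{Re}\,s$, Fubini's theorem gives
$$\sum_js^jZ(f_{\kappa_j\beta},s)=\int\beta(\mu)\kappa(\mu,s)\sum_\eta Z_\eta(\mu,s)\,d\mu .$$
Both sides are entire. Setting $s=0$ gives
$$Z(f_{\kappa_0\beta},0)=\int\kappa_0\beta\sum_\eta Z_\eta(\mu,0)\,d\mu.\tag{5.3}$$

**Step 3.** Choose $v$ so that $\phi$ is unramified at $v$. Let $\hat z(\mu)$ be the eigenvalue of $z$ on $E(\phi,\mu)$. By (E2), no two Satake parameters of a single $\sigma_{a,v}$ have ratio $q_v$. So the exponential polynomial $\hat z$ is not identically zero.

Since $f_{\hat z\beta}=z\cdot f_\beta$, Lemma 5.1, (5.2) and (5.3) give
$$\int\beta\,\hat z\,p\,\kappa_0\Big(\mathcal P^*(E(\phi,\mu))-\sum_\eta Z_\eta(\mu,0)\Big)d\mu=0$$
for every $\beta$. The factor multiplying $\beta$ is continuous and of polynomial growth, so it vanishes. Therefore
$$\mathcal P^*(E(\phi,\mu))=\sum_\eta\mathcal L_\eta(\mu)\prod_vZ^\natural_{\eta,v}(\phi_v,\mu).\tag{5.4}$$

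## 6. Theorem A in general

Let $\pi$ be a discrete datum with cuspidal datum $\sigma$, and put $\varphi=\mathrm{Res}\,\phi$. Fix a general $\lambda$ with very dominant real part, and put $\mu^0=\nu+\lambda$. Some exponents of $E(\phi,\mu)$ may vanish at $\mu^0$. So it is not formal that $\mathcal P^*$ commutes with the residue (1.1).

**Lemma 6.1.** *The function $\rho(\mu)\mathcal P_{k,J}(E(\phi,\mu))$ is holomorphic at $\mu^0$. Its value there is $\mathcal P_{k,J}(E(\varphi,\lambda))$.*

*Proof.* For $k=0$ this follows from (1.1) and the continuity of $b_J$. Assume it for $k-1$.

All exponents of $\sigma$ are principal. They are indexed by pairs $(A,B)$ of sets of boxes. Such a pair splits the boxes into three ordered groups: first $A$, then the remaining boxes, then $B$. By (E2), $\rho E^{A,B}(\phi,\mu)$ is holomorphic at $\mu^0$. Since $\Delta_\sigma(\mu^0)\ne0$, Proposition 3.1 shows that
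$$\gamma_{A,B}(\mu)=\rho(\mu)\,\mathcal C_{k,J}(E^{A,B}(\phi,\mu))$$
is holomorphic at $\mu^0$.

We claim that $\ell_{A,B}(\mu^0)=0$ implies $\gamma_{A,B}(\mu^0)=0$.

Suppose first that $A$ meets each row in a final segment and $B$ meets each row in an initial segment. Then $\ell_{A,B}(\nu+\lambda)$ is an exponent of $\pi$, by (E1). It is nonzero because $\lambda$ is general.

Otherwise there are adjacent boxes $a,a+1$ in a row, with $a$ in a strictly earlier group than $a+1$. This pair is not inverted by the shuffle, and it does not lie in one factor of $M_k$. By (E2), the family
$$\rho\,E^{A,B}(\phi,\mu)/(\mu_a-\mu_{a+1}-1)$$
is still holomorphic at $\mu^0$. Proposition 3.1, applied to this family, gives $\gamma_{A,B}(\mu^0)=0$. The claim follows.

By induction and (3.5),
$$\mathcal P_{k-1,J\cup\{k\}}(E(\varphi,\lambda))(y,\cdot)=-\sum_{A,B}\ell_{A,B}(\mu^0)\gamma_{A,B}(\mu^0)e^{y\ell_{A,B}(\mu^0)} .$$
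Its regularized integral in $y$ is the sum of the $\gamma_{A,B}(\mu^0)$ with $\ell_{A,B}(\mu^0)\ne0$. By the claim, this is the sum of all the $\gamma_{A,B}(\mu^0)$. Now use (3.4). ∎

Multiply (5.4) by $\rho$ and let $\mu\to\mu^0$. By Lemma 6.1, the left side tends to $\mathcal P^*(E(\varphi,\lambda))$. The local factors are holomorphic at $\mu^0$.

Consider the factors of $\mathcal L_\eta$. A pair of adjacent boxes in a row with opposite signs contributes a simple pole along $\mu_a-\mu_{a+1}=1$. Every other factor is finite and nonzero at $\mu^0$. Within a row, this is because the argument is an integer different from $0$ and $1$. Between rows, it is because $\lambda$ is general.

Thus $\rho\mathcal L_\eta$ is holomorphic at $\mu^0$, and its value is nonzero exactly when $\eta$ is alternating. Theorem A follows by meromorphic continuation in $\lambda$.

In an alternating signing, a row of even length contributes $0$ to $\sum\eta_ar(a)$, and a row of odd length contributes $\pm r_i$. So alternating signings exist exactly when (1.2) holds. This proves the "only if" part of Theorem B and completes the proof of Theorem C.

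## 7. Non-vanishing

**Proposition 7.1.** *For every place $v$ and general $\lambda$, the forms $Z^\natural_{\eta,v}(\cdot,\nu+\lambda)$, with $\eta$ alternating, are linearly independent.*

*Proof.* All groups and representations in this proof are local. We may use smooth vectors, since the forms are continuous and the $K_v$-finite vectors are dense.

**An auxiliary form.** Fix an alternating $\eta$. A *domino* is a pair of adjacent boxes in a row with signs $(-,+)$. List the dominoes in order as $(a_1,b_1),\dots,(a_p,b_p)$. Put $r=\sum r(a_i)$ and $k=n-r$.

The remaining minus boxes form a set $X_-$ of size $k$, and each is last in its row. The remaining plus boxes form a set $X_+$ of size $k+1$. This is exactly the set of first boxes with sign $+$, so it determines $\eta$.

Let $\Sigma$ be the affine space defined by $\mu_{a_i}-\mu_{b_i}=1$ for all $i$. It contains every $\nu+\lambda$. Let $w$ rearrange the boxes as
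$$X_-,\ a_1,\dots,a_p,\ b_p,\dots,b_1,\ X_+ .$$
View $M(w,\mu)\phi$ as an element of $\mathrm{Ind}_{Q_k}^G(\Xi_-\otimes\Xi_0\otimes\Xi_+)$, with the three factors induced from the corresponding boxes.

Let $P_0\subset\mathrm{GL}_{2r}$ be the parabolic from which $\Xi_0$ is induced, and put $P'_0=P_0\cap H_r$. On the Levi subgroup $\prod\mathrm{GL}_{r(a_i)}$ of $P'_0$ we have $\delta_{P'_0}=\delta_{P_0}^{1/2}\prod|\det g_i|$. So for $\mu\in\Sigma$ we may pair each $\sigma_{a_i}$ with $\sigma_{b_i}$ and integrate over the compact space $P'_0\backslash H_r$. This gives an $H_r$-invariant form $\theta$ on $\Xi_0$. Put
$$Y_\eta(g)=(\omega\otimes\theta\otimes\omega)\big((M(w,\mu)\phi)(g)\big),\qquad\mathcal Y_\eta(\phi,\mu)=\int_{V'_kH_r\backslash H}Y_\eta(h)\,dh .$$
Then $Y_\eta(uhg)=\psi_k(u)Y_\eta(g)$ for $u\in V_k$ and $h\in H_r$.

By the Iwasawa decomposition, $\mathcal Y_\eta$ is a $K'$-average of integrals $\Psi(\cdot,1)$ for $\Xi_-\otimes\Xi_+$. It is therefore meromorphic on $\Sigma$. Let $\mu^0=\nu+\lambda$, with $\lambda$ general and of very dominant real part.

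**Step 1: $\mathcal Y_\eta(\cdot,\mu^0)$ is a scalar multiple of $Z^\natural_\eta(\cdot,\mu^0)$.**

Write $w=w_1w_\eta$ with $w_1$ in the Weyl group of $M_Q$. The lengths add. Since $V'_kP'_0\subset Q'$, we may integrate in stages. Both forms then have the shape
$$\phi\mapsto\int_{Q'\backslash H}\vartheta\big((M(w_\eta,\mu)\phi)(h)\big)\,dh .$$
The two forms $\vartheta$ on $\Pi_-\otimes\Pi_+$ have the same $\mathrm{GL}_n$-equivariance.

For $Z^\natural_\eta$, the form $\vartheta$ is $\Psi/L$ times a holomorphic unit near $\mu^0$. It is nonzero at $\mu^0$ by (R1), because the $\Pi_\pm$ are standard modules there.

For $\mathcal Y_\eta$, the form $\vartheta$ is holomorphic on $\Sigma$ near $\mu^0$. Indeed, $M(w_1,w_\eta\mu)$ is holomorphic by (E2). Also $L_{ba,v}(1)$ is finite for $a\in X_-$ and $b\in X_+$: either the boxes lie in different rows, or $\mu^0_b-\mu^0_a\ge1$.

At a general point of $\Sigma$, both $\Pi_\pm$ are irreducible. By multiplicity one, the two forms $\vartheta$ are proportional there. Letting $\mu\to\mu^0$ proves Step 1.

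**Step 2: $\phi\mapsto Y_\eta(1)$ is nonzero at $\mu^0$.**

Let $\tilde w$ be $w$ followed by the reversals of $X_-$ and of $X_+$. Let $P$ be the parabolic from which $\phi$ is induced, and put $S=V_kH_r\cap\tilde wP\tilde w^{-1}$.

No domino is inverted by $\tilde w$. So the intertwining and Jacquet integrals converge absolutely on an open subset of $\Sigma$. There they combine into one integral over the root blocks inverted by $\tilde w$.

The inverted blocks outside the middle $\mathrm{GL}_{2r}$ give coordinates on $(S\cap V_k)\backslash V_k$. Those inside it give coordinates on
$$(N_{P_0}\cap\tilde wP\tilde w^{-1})\backslash N_{P_0},\tag{7.1}$$
which has dimension $2\sum_{i<j}r(a_i)r(a_j)$.

The group $S\cap H_r$ is the product of the Siegel parabolics of the groups $\mathrm{Sp}_{2r(a_i)}$ attached to the dominoes. It lies in $P'_0$ and contains its Levi subgroup. Thus $(S\cap H_r)\backslash P'_0$ embeds in (7.1) as an orbit of a unipotent group. It has the same dimension as (7.1). Unipotent orbits in an affine variety are closed, so the embedding is an isomorphism. Therefore
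$$Y_\eta(1)=\int_{S\backslash V_kH_r}\xi\big(\phi(\tilde w^{-1}x)\big)\psi_k^{-1}(x)\,dx .$$
Here $\psi_k$ is extended trivially to $H_r$. The nonzero form $\xi$ is the tensor product of the Whittaker forms on the boxes of $X_\pm$ and the pairings on the dominoes.

This is an integral over a single locally closed orbit in $P\backslash G$. Suppose that the support of $\phi$ meets the closure of this orbit only in a small compact neighbourhood of the base point. Then the formula continues to all of $\Sigma$. Any smooth section on the orbit with such small support extends to a section $\phi$ of this kind. So we can make the integral nonzero at $\mu^0$.

**Step 3: the forms $\mathcal Y_\eta(\cdot,\nu+\lambda)$ are independent for general $\lambda$.**

They are meromorphic in $\lambda$, so it suffices to treat a general $\lambda\in i\mathfrak a_\pi$. For such $\lambda$, each map $\phi\mapsto Y_\eta$ is nonzero by Step 2. All the integrals $\mathcal Y_\eta$ converge absolutely by (R1), since $\nu\le0$ on $X_-$ and $\nu\ge0$ on $X_+$.

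Suppose that $\sum c_\eta\mathcal Y_\eta=0$. Fix $\phi$, and let $Y^k$ be the sum of the $c_\eta Y_\eta$ over the $\eta$ with the given value of $k$. Put
$$I_j(g)=\sum_{k\ge j}\int_{(V_k\cap H_{n-j})H_{n-k}\backslash H_{n-j}}Y^k(hg)\,dh .$$
By Fubini's theorem, these integrals converge absolutely for almost all $g$. We have $I_0=0$ and $I_n=Y^n$. For $j<n$ and $u\in V_j$,
$$I_j(ug)=\psi_j(u)Y^j(g)+\int_{S_{n-j}\backslash H_{n-j}}I_{j+1}(hg)\,\psi_{j+1}(huh^{-1})\,dh .$$

By (∗), the function $\psi_j(u)^{-1}I_j(ug)$ is the Fourier transform of a finite measure on the dual of $V_j/U_j\simeq F_v^{2(n-j)}$. This measure has the atom $Y^j(g)$ at zero and the density $I_{j+1}(hg)$ elsewhere. So if $I_j=0$ almost everywhere, then $Y^j=0$ and $I_{j+1}=0$ almost everywhere. By induction, every $Y^k$ vanishes.

Finally, the centre of the factor $\mathrm{GL}_{k+1}$ of $M_{Q_k}$ acts on $Y_\eta$ from the left by a character. For general $\lambda$, distinct sets $X_+$ give distinct characters. Hence every $c_\eta Y_\eta$ vanishes. Since $\phi$ was arbitrary, every $c_\eta$ is zero.

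Steps 1 and 3 together prove the proposition. ∎

*Proof of Theorem B.* Assume (1.2), and let $\lambda$ be general. The sum in Theorem A is nonempty, and its coefficients $(\rho\mathcal L_\eta)(\nu+\lambda)$ are nonzero by §6. By Proposition 7.1, the forms $\bigotimes_vZ^\natural_{\eta,v}$ are linearly independent. So the sum is nonzero. The converse was proved in §6. ∎

*Proof of Corollary D.* Under the hypothesis there are no principal exponents. So every exponent has real part at most $-\frac12$ on $i\mathfrak a_\pi$. By §3, the period converges absolutely and equals $\mathcal P^*$. The two criteria are (1.2) for $t=1$ and $t=2$. ∎
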